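\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Memory loss by smoothing along stable leaves]{Memory loss for non-stationary Anosov compositions by smoothing along stable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stenlund's theorem that non-stationary compositions of Anosov diffeomorphisms of a surface forget their initial distribution at an exponential rate. Averaging a density along stable leaves bounds it from below and hardly changes what is observed later. After this step the elementary argument for expanding maps applies. The proof needs no standard pairs, SRB measures or anisotropic spaces. It also shows that uniform hyperbolicity suffices, without slow variation or a mixing hypothesis.
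\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
When the law of motion changes from one step to the next, there is usually no invariant measure to converge to. What can survive of mixing is \emph{loss of memory}: two initial distributions, transported by the same maps, become indistinguishable. For expanding maps this has a very short proof \cite{OSY}. The dynamics makes densities regular, a regular density is bounded below by a constant, and this constant cancels in the difference of two densities. Repetition removes a fixed fraction of the remaining mass at regular intervals.

For Anosov maps the first step fails, because densities become rough in the stable direction. Stenlund \cite{S} nevertheless proved exponential loss of memory for slowly varying compositions of Anosov diffeomorphisms of a surface. He disintegrates the measures into standard pairs, brings these to time-dependent magnets using the mixing of SRB measures, and builds a coupling in the manner of \cite{Y,CD}. Related results have been obtained in two other ways. Anisotropic Banach spaces \cite{GL} are used in \cite{BLS} for sequences of small perturbations of one smoother map. Projective cones \cite{L} are used in \cite{Liu} for random Anosov maps of surfaces that are assumed to be mixing on fibers, and in \cite{DL} for sequences of billiards. Linear maps with common cones are treated in \cite{AS}.

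We show that the argument for expanding maps does work once one step is added. Before subtracting the constant, we average the density along stable arcs of a fixed length. These arcs contract, so an observer at a much later time barely notices the change.

\subsection{Structure of the paper}
Section~\ref{sec:setting} states the main result, Theorem~\ref{thm:main}. Sections~\ref{sec:hyp} and~\ref{sec:contrib} isolate the hypotheses we use and give a technical version, Theorem~\ref{thm:lip}. Section~\ref{sec:dist} contains three distortion estimates. In Section~\ref{sec:smooth} we state the Smoothing Lemma and deduce both theorems from it. The lemma is proved in Section~\ref{sec:proof}. The appendix, which is not needed for either theorem, treats the singular initial measures also considered in \cite{S}.

\subsection{Compositions of Anosov diffeomorphisms}\label{sec:setting}
We recall the setting of \cite{S}. Let $\cM$ be a closed connected Riemannian surface with distance $d$ and volume $m$. Let $\widetilde T_1,\dots,\widetilde T_Q$ be transitive $C^2$ Anosov diffeomorphisms of $\cM$, with splittings $E^u_q\oplus E^s_q$. Each $\widetilde T_q$ has a $C^2$ neighborhood $\cU_q$, on which the maps and their inverses are bounded in $C^2$, and two continuous cone fields
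\[
\cC^u_q=\{v^u+v^s:\|v^s\|\le a_q\|v^u\|\},\qquad
\cC^s_q=\{v^u+v^s:\|v^u\|\le a_q\|v^s\|\}.
\]
Here $v^u\in E^u_q$, $v^s\in E^s_q$ and $0<a_q<1$. The assumptions are as follows.
\begin{itemize}
\item[(A1)] If $T\in\cU_q$, then $DT\,\cC^u_q\subset\cC^u_q$ and $DT^{-1}\cC^s_q\subset\cC^s_q$.
\item[(A2)] There are $C_q>0$ and $\Lambda_q>1$ such that any composition $\cT$ of $j$ maps from $\cU_q$ satisfies $\|D\cT v\|\ge C_q\Lambda_q^j\|v\|$ on $\cC^u_q$ and $\|D\cT^{-1}v\|\ge C_q\Lambda_q^j\|v\|$ on $\cC^s_q$.
\item[(A3)] If $T\in\cU_{q+1}$, then $DT\,\cC^u_q\subset\cC^u_{q+1}$. If $T\in\cU_q$, then $DT^{-1}\cC^s_{q+1}\subset\cC^s_q$.
\end{itemize}
Time is divided into consecutive nonempty intervals $I_q=(n_{q-1},n_q]$, with $n_0=0$, and we choose any maps $T_k\in\cU_q$ for $k\in I_q$. We write $\cT_k^j=T_j\circ\dots\circ T_{k+1}$ for the map from time $k$ to time $j\ge k$, and $\cT_n=\cT_0^n$.

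For a function $f$, let $|f|_\gamma$ be its $\gamma$-H\"older constant, let $\osc f=\sup f-\inf f$, and let $\omega_f(\ve)=\sup\{|f(x)-f(y)|:d(x,y)\le\ve\}$.

\begin{thm}[Loss of memory]\label{thm:main}
Assume (A1)--(A3) and fix $0<\eta\le1$. There are $0<\theta<1$ and, for each $H>0$, a constant $C_H\ge1$ with the following property. If $d\mu^i=\rho^i\,dm$, $i=1,2$, are probability measures with $\rho^i>0$ and $|\ln\rho^i|_\eta\le H$, and if $f$ is continuous, then
\begin{equation}\label{eq:main}
\left|\int f\circ\cT_n\,d\mu^1-\int f\circ\cT_n\,d\mu^2\right|\le\omega_f(\theta^n)+C_H\,\theta^n\osc f,\qquad n\le n_Q.
\end{equation}
The constants do not depend on the maps $T_k$ or on the intervals $I_q$.
\end{thm}

The right side of \eqref{eq:main} tends to zero for every continuous $f$. If $f$ is $\gamma$-H\"older, $0<\gamma<1$, it is at most $C_H(\osc f+|f|_\gamma)\theta^{\gamma n}$. A strictly positive $\eta$-H\"older density has an $\eta$-H\"older logarithm, so this gives all of \cite[Theorem~1]{S}. In that paper the cones must in addition be narrow, the neighborhoods $\cU_q$ sufficiently small and the intervals $I_q$ sufficiently long. We do not use these requirements, nor transitivity.

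\subsection{Hyperbolic sequences}\label{sec:hyp}
Let $K\ge2$ and $0<\lambda<1$. A finite sequence $T_1,\dots,T_n$ of $C^2$ diffeomorphisms of $\cM$ is \emph{$(K,\lambda)$-hyperbolic} if there are $C^2$ line fields $F_0$ and $E_n$ such that the following hold for the transported fields $F_k=D\cT_0^kF_0$ and $E_k=(D\cT_k^n)^{-1}E_n$.
\begin{itemize}
\item[(H1)] The first and second derivatives of $T_k^{\pm1}$, $F_0$ and $E_n$ are bounded by $K$.
\item[(H2)] The angle between $E_k$ and $F_k$ is everywhere at least $1/K$.
\item[(H3)] $\|D\cT_k^j|_{E_k}\|\le K\lambda^{j-k}$ and $\|(D\cT_k^j)^{-1}|_{F_j}\|\le K\lambda^{j-k}$ for $0\le k\le j\le n$.
\end{itemize}
We call $E_k$ stable and $F_k$ unstable. Both are $C^1$. Reversing time gives a $(K,\lambda)$-hyperbolic sequence in which their roles are exchanged.

\begin{lem}\label{lem:cones}
Under (A1)--(A3), all the sequences $T_1,\dots,T_n$ of Section~\ref{sec:setting} are $(K,\lambda)$-hyperbolic with the same $K$ and $\lambda$.
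\end{lem}

\begin{proof}
Fix a smooth line field inside each cone field, by approximating $E^u_q$ or $E^s_q$. Define $q(k)$ by $k\in I_{q(k)}$ for $1\le k\le n$, and put $q(0)=1$ and $q(n+1)=q(n)$. Let $F_0$ and $E_n$ be the fixed fields in $\cC^u_1$ and $\cC^s_{q(n)}$. Then (H1) holds, and (A1) and (A3) give
\[
F_k\subset\cC^u_{q(k)},\qquad E_k\subset\cC^s_{q(k+1)}.
\]
If $q(k)=q(k+1)$, these cones are uniformly transverse. Any other time comes at most $Q$ steps after such a time, and one step changes angles by a bounded factor. This gives (H2). Finally, (A2) applies to each of the at most $Q$ blocks $I_q\cap(k,j]$, once its first step (for $F$) or its last step (for $E$) is omitted. The omitted steps cost a bounded factor, so (H3) holds with $\lambda=\max_q\Lambda_q^{-1}$.
\end{proof}

\subsection{Main contributions}\label{sec:contrib}
Theorem~\ref{thm:main} will follow at once from the next result.

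\begin{thm}\label{thm:lip}
Given $\cM$, $K$, $\lambda$ and $0<\eta\le1$, there are $0<\vartheta<1$ and, for each $H>0$, a constant $C_H$ such that
\[
\left|\int f\circ\cT_n\,(\rho^1-\rho^2)\,dm\right|\le C_H\,\vartheta^n\Lip f
\]
for every $(K,\lambda)$-hyperbolic sequence $T_1,\dots,T_n$, every Lipschitz function $f$, and all positive probability densities with $|\ln\rho^i|_\eta\le H$.
\end{thm}

The proof works throughout with densities on $\cM$. One averaging operator replaces the standard families, curvature estimates, magnets and coupling map of \cite{S}. Since the leaves are orbits of $C^1$ vector fields, no stable manifold or absolute continuity theorem is needed. The Poincar\'e--Bendixson theorem replaces the mixing of SRB measures. To our knowledge, this use of averaging and the absence of a mixing hypothesis in Theorem~\ref{thm:lip} are new. The argument is specific to dimension two, and one constant comes from compactness, so the rate is not explicit.

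Several ingredients are borrowed. Subtracting a common part of two measures is Doeblin's idea, used here as in \cite{OSY}. That densities should be compared through their averages on stable curves is the point of view of Liverani \cite{L}, and densities regular along unstable leaves are coupled by Bressaud and Liverani \cite{BL}. These are the works closest in spirit to ours. Finite-time line fields appear in \cite{S}. Lemma~\ref{lem:C1} is a finite-time form of the Hirsch--Pugh theorem \cite{HP} that Anosov splittings on surfaces are $C^1$. Lemma~\ref{lem:jac} uses the classical formula for holonomy Jacobians and an interpolation, as does \cite{S}. The closed curve in Lemma~\ref{lem:cross} comes from the classical theory of flows on the torus \cite[Chapter~VII]{H}.

\section{Stable flows and distortions}\label{sec:dist}

\subsection{Stable and unstable vector fields}\label{sec:fields}
A closed connected surface with a line field is a torus or a Klein bottle. Pass to the orientation cover if necessary, and then to the cover $x\mapsto2x$ of the torus. Every diffeomorphism lifts, every line field lifts to an orientable one, and lifting $f$ and the measures (normalized) preserves the integrals in Theorem~\ref{thm:lip}. A change of metric affects only the constants. We may therefore assume that $\cM=\bT^2=\bR^2/\bZ^2$ is flat, that $m$ is Lebesgue measure, and that $E_k$ and $F_k$ are spanned by unit vector fields $X_k$ and $Y_k$. The diameter of $\bT^2$ is less than~$1$.

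From now on, $C$ and the constants in $O(\cdot)$ depend only on $K$, $\lambda$ and $\eta$, unless stated otherwise. For $k\le j$ define functions on $\bT^2$ by
\[
s_k^j=\|D\cT_k^jX_k\|,\qquad A_k^j=|\det D\cT_k^j|/s_k^j.
\]
Thus $A_k^j$ is the factor by which $D\cT_k^j$ multiplies the distance of a vector from the stable line. Both functions are multiplicative along orbits. By (H2), $A_k^j$ is comparable to $\|D\cT_k^jY_k\|$, which by (H3) is at least $K^{-2}s_k^j$. Using (H2) again, we obtain the pointwise bound
\begin{equation}\label{eq:norm}
\|D\cT_k^j\|\le CA_k^j.
\end{equation}

\begin{lem}\label{lem:C1}
$\|DX_k\|\le C$ and $\|DY_k\|\le C$ for $0\le k\le n$.
\end{lem}

\begin{proof}
Write locally $X_k=(\cos\beta_k,\sin\beta_k)$. The action of a $2\times2$ matrix $B$ on angles has derivative $\det B/\|Bv\|^2$ at the unit vector $v$. For $B=DT_{k+1}(x)^{-1}$ and $v=X_{k+1}(T_{k+1}x)$, this equals $\pm s_k^{k+1}(x)/A_k^{k+1}(x)$. Since $Bv$ is parallel to $X_k(x)$, the chain rule gives
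\[
d\beta_k=\xi_k\pm\frac{s_k^{k+1}}{A_k^{k+1}}\,T_{k+1}^*\,d\beta_{k+1}.
\]
The $1$-form $\xi_k$ comes from the dependence of $B$ on $x$. It is bounded by (H1), as is $\xi_n:=d\beta_n$. Iterating, and using \eqref{eq:norm} and (H3),
\[
\|d\beta_k\|\le C\sum_{j=k}^n\frac{s_k^j}{A_k^j}\,\|D\cT_k^j\|\le C\sum_{j=k}^n s_k^j\le C.
\]
The bound for $Y_k$ follows by reversing time.
\end{proof}

\subsection{The Jacobian of the stable flow}
Let $\phi_k^t$ and $\psi_k^u$ be the flows of $X_k$ and $Y_k$. They are $C^1$, and Lemma~\ref{lem:C1} gives $\|D\phi_k^t-I\|\le e^{C|t|}-1$, and likewise for $\psi_k^u$. Moreover,
\begin{equation}\label{eq:J}
J_k(t,x):=\det D\phi_k^t(x)=\exp\int_0^t\dive X_k(\phi_k^{t'}x)\,dt',
\quad\text{so}\quad|\ln J_k(t,x)|\le C|t|.
\end{equation}
We fix the exponent
\[
\alpha=\min\left(\eta,\frac{\ln(1/\lambda)}{\ln(K/\lambda)}\right).
\]

\begin{lem}\label{lem:jac}
For each $t_0>0$, the functions $\ln J_k$ are $\alpha$-H\"older on $[-t_0,t_0]\times\bT^2$, with a constant depending only on $t_0$, $K$ and $\lambda$.
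\end{lem}

\begin{proof}
In this proof $C$ may depend on $t_0$. By \eqref{eq:J}, $\ln J_k$ is uniformly Lipschitz in $t$, so we fix $t$. Let $k\le j\le n$ and $\cT=\cT_k^j$. Since $\cT$ maps stable arcs to stable arcs,
\[
\cT(\phi_k^tx)=\phi_j^{\tau(x)}(\cT x),\qquad
\tau(x)=\pm\int_0^ts_k^j(\phi_k^{t'}x)\,dt'=O(\lambda^{j-k}).
\]
Differentiation in $x$ gives
\begin{equation}\label{eq:diff}
D\cT\,D\phi_k^t=D\phi_j^\tau\,D\cT+X_j\otimes d\tau.
\end{equation}
Consider this identity modulo the stable lines. The last term disappears, and $D\cT$ acts by the factor $A_k^j$. Each flow acts by its Jacobian, because it preserves its own unit vector field. Hence
\[
\ln J_k(t,x)=\bigl[\ln A_k^j(x)-\ln A_k^j(\phi_k^tx)\bigr]+\ln J_j(\tau(x),\cT x).
\]
The one-step functions $\ln A_i^{i+1}$ are uniformly Lipschitz by Lemma~\ref{lem:C1}, so the bracket has Lipschitz constant $O(K^{j-k})$. The last term has size $O(\lambda^{j-k})$ by \eqref{eq:J}. When $j=n$, it also has Lipschitz constant $O(K^{n-k})$, because $X_n$ is bounded in $C^2$ and \eqref{eq:diff} gives $\|d\tau\|\le CK^{n-k}$. Taking $j=\min(k+i,n)$, we conclude that for every integer $i\ge0$,
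\[
|\ln J_k(t,x)-\ln J_k(t,y)|\le C\bigl(K^id(x,y)+\lambda^i\bigr).
\]
Choose $i$ with $(\lambda/K)^{i+1}<d(x,y)\le(\lambda/K)^i$. The right side is then at most $Cd(x,y)^\alpha$.
\end{proof}

\subsection{Image of a density}
All densities below are continuous and strictly positive probability densities. The map $\cT_k^j$ transports $\rho$ to
\[
\cL_k^j\rho=\bigl(\rho/|\det D\cT_k^j|\bigr)\circ(\cT_k^j)^{-1}.
\]
We measure regularity along unstable leaves only, by
\[
[\rho]_k=\sup_{x\in\bT^2,\;u\ne0}\frac{|\ln\rho(\psi_k^ux)-\ln\rho(x)|}{|u|^\alpha}.
\]

\begin{lem}\label{lem:image}
There is $H_0=H_0(K,\lambda,\eta)$ such that $[\cL_k^j\rho]_j\le K\lambda^{\alpha(j-k)}[\rho]_k+H_0$.
\end{lem}

\begin{proof}
An unstable arc of length $u$ at time $j$ comes from one of length at most $K\lambda^{j-i}u$ at time $i\le j$. The functions $\ln|\det DT_{i+1}|$ are uniformly $\alpha$-H\"older. So the values of $\ln\cL_k^j\rho$ at the ends of the arc differ by at most
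\[
[\rho]_k(K\lambda^{j-k}u)^\alpha+C\sum_{i=k}^{j-1}(K\lambda^{j-i}u)^\alpha.\qedhere
\]
\end{proof}

We call a density \emph{$k$-regular} if $[\rho]_k\le H_0+1$.

\section{Smoothing Lemma and the proof of Theorems~\ref{thm:lip} and~\ref{thm:main}}\label{sec:smooth}

Given $R\ge1$, let $\chi(t)=\frac1{2R}\max\bigl(0,1-\frac{|t|}{2R}\bigr)$, a probability density on $[-2R,2R]$. Define the \emph{stable average} of $\rho$ by
\[
S_k\rho(x)=\int\chi(t)\,J_k(t,x)\,\rho(\phi_k^tx)\,dt.
\]
A change of variables shows that, for every continuous $g$,
\begin{equation}\label{eq:dual}
\int g\,S_k\rho\,dm=\iint\chi(t)\,g(\phi_k^{-t}x)\,\rho(x)\,dt\,dm(x).
\end{equation}
In particular $S_k\rho$ is a probability density.

\begin{lem}[Smoothing Lemma]\label{lem:smooth}
There are an integer $R\ge1$ and constants $0<\kappa<1$ and $H_1$, depending only on $K$, $\lambda$ and $\eta$, such that the following holds. If $R\le k\le n$ and $\rho$ is $k$-regular, then
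\[
S_k\rho=\kappa+(1-\kappa)\tilde\rho,
\]
where $\tilde\rho$ is a density with $[\tilde\rho]_k\le H_1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Assume $\Lip f\le1$, so that $\osc f\le1$. Put $g_k=f\circ\cT_k^n$ and
\[
\Delta_k=\sup\left\{\left|\int g_k\,(\rho-\rho')\,dm\right|:\rho\text{ and }\rho'\text{ are $k$-regular}\right\}\le1.
\]
Fix an integer $N\ge1$ with $K\lambda^{\alpha N}H_1\le1$. Let $R\le k\le n-N$, and let $\rho$ be $k$-regular. By (H3), $|g_k\circ\phi_k^{-t}-g_k|\le K\lambda^{n-k}|t|$. So \eqref{eq:dual} and the Smoothing Lemma give
\begin{align*}
\int g_k\,\rho\,dm&=\int g_k\,S_k\rho\,dm+O(\lambda^{n-k})\\
&=\kappa\int g_k\,dm+(1-\kappa)\int g_{k+N}\,\cL_k^{k+N}\tilde\rho\,dm+O(\lambda^{n-k}).
\end{align*}
The first term does not depend on $\rho$, and $\cL_k^{k+N}\tilde\rho$ is $(k+N)$-regular by Lemma~\ref{lem:image}. Therefore
\[
\Delta_k\le(1-\kappa)\Delta_{k+N}+C\lambda^{n-k}.
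\]
Choose $\vartheta\in(\lambda,1)$ with $\vartheta^N>1-\kappa$. Iterating $p=\lfloor(n-k)/N\rfloor$ times, we get
\[
\Delta_k\le(1-\kappa)^p+C\sum_{i=0}^{p-1}(1-\kappa)^i\lambda^{n-k-iN}\le C\vartheta^{n-k},\qquad R\le k\le n.
\]
Finally, fix $k_0\ge R$ with $K\lambda^{\alpha k_0}H\le1$. If $n\ge k_0$, then $\cL_0^{k_0}\rho^1$ and $\cL_0^{k_0}\rho^2$ are $k_0$-regular by Lemma~\ref{lem:image}, since $[\rho^i]_0\le H$. The quantity to be estimated is thus at most $\Delta_{k_0}\le C\vartheta^{n-k_0}$. If $n<k_0$, it is at most $1\le\vartheta^{n-k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the original surface, let
\[
f_\ve(x)=\inf_y\bigl\{f(y)+\ve^{-1}d(x,y)\osc f\bigr\}.
\]
Then $\Lip f_\ve\le\ve^{-1}\osc f$ and $0\le f-f_\ve\le\omega_f(\ve)$. By Lemma~\ref{lem:cones} and Theorem~\ref{thm:lip}, the left side of \eqref{eq:main} is at most $\omega_f(\ve)+C_H\vartheta^n\ve^{-1}\osc f$. Take $\theta=\vartheta^{1/2}$ and $\ve=\theta^n$.
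\end{proof}

\section{Proof of the Smoothing Lemma}\label{sec:proof}

\subsection{Outline of the proof}
We fix $k$ and drop it from the notation. A regular density is constant, up to a bounded factor, on unstable arcs of bounded length. So its integral over a stable arc is comparable to the mass of the rectangle swept out by the unstable arcs through it. A large rectangle covers the whole torus, which bounds $S\rho$ from below. A small one is embedded, which bounds $S\rho$ from above. Sliding one stable arc onto a nearby one then shows that $S\rho$ is H\"older along unstable leaves.

\subsection{Rectangles and crossings}
Rectangles are parametrized by $\Psi_x(t,u)=\psi^u\phi^tx$. By Lemma~\ref{lem:C1}, for all $t$ and for $|u|\le1$,
\begin{equation}\label{eq:Psi}
\partial_t\Psi_x=D\psi^u\,X(\phi^tx)=X\circ\Psi_x+O(|u|),\qquad
\partial_u\Psi_x=Y\circ\Psi_x.
\end{equation}
Hence there are $0<r<1/8$ and $\delta>0$, depending only on $K$ and $\lambda$, with two properties:
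\begin{itemize}
\item[(P1)] On the strip $\bR\times[-r,r]$, the matrix $D\Psi_x$ has a uniformly bounded inverse.
\item[(P2)] On $[-r,r]^2$, the map $\Psi_x$ is uniformly bi-Lipschitz, and its image contains the ball of radius $\delta$ about $x$.
\end{itemize}
Indeed, (P1) follows from \eqref{eq:Psi} and (H2). On the square, $D\Psi_x$ differs by $O(r)$ from the constant matrix with columns $X(x)$ and $Y(x)$, so (P2) is the inverse function theorem with uniform constants.

We use the Poincar\'e--Bendixson theorem in the following form \cite[Chapter~VII, \S4]{H}. A nowhere vanishing, locally Lipschitz vector field on a plane domain has a periodic orbit if some forward orbit stays in a compact subset of the domain.

\begin{lem}\label{lem:cross}
There is an integer $R=R(K,\lambda)\ge1$ such that $\Psi_x([-R,R]^2)=\bT^2$ for all $x$, whenever $R\le k\le n$.
\end{lem}

\begin{proof}
Suppose not. Then for each $i$ there are a $(K,\lambda)$-hyperbolic sequence, a time $k\ge i$, and points with $y_i\notin\Psi_{x_i}([-i,i]^2)$. Let $X^i$ and $Y^i$ be the vector fields at that time. By (P2), the $X^i$-arc and the $Y^i$-arc of radius $i-1$ about $x_i$ and $y_i$, respectively, are at least $\delta$ apart. By Lemma~\ref{lem:C1} we can pass to a subsequence along which the points converge and the fields converge uniformly to Lipschitz unit fields $X^\infty$ and $Y^\infty$. The flows converge on bounded time intervals. We obtain an orbit $\cO$ of $X^\infty$ and an orbit $\cO'$ of $Y^\infty$ at distance at least $\delta$.

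We claim that $Y^\infty$ has a periodic orbit. Take a segment of length less than $\delta$, transverse to $X^\infty$ and centered at an $\omega$-limit point of $\cO$. The orbit $\cO$ crosses it again and again. Its arc between two consecutive crossings, closed up along the segment, is a simple closed curve $\Gamma$ disjoint from $\overline{\cO'}$. If $\Gamma$ bounded a disc, the closed disc would be forward or backward invariant under the flow of $X^\infty$. By Brouwer's theorem it would contain a zero of $X^\infty$, which is impossible. So $\bT^2\setminus\Gamma$ is an annulus, and thus diffeomorphic to a plane domain. It contains the compact set $\overline{\cO'}$, and the Poincar\'e--Bendixson theorem proves the claim.

Let $z$ be periodic for $Y^\infty$, with period $P>0$, and fix $j$ with $K\lambda^jP\le r$. The endpoints of the $Y^i$-arc of length $P$ starting at $z$ are at a distance $\ve_i\to0$. For $i\ge j$, pull this arc back by $j$ steps. The result is an unstable arc of length between $K^{-j}P$ and $r$, whose endpoints are at most $K^j\ve_i$ apart. For large $i$ this contradicts (P2).
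\end{proof}

This fixes $R$. For the rest of the section, $R\le k\le n$ and $\rho$ is $k$-regular.

\subsection{Lower and upper bounds}
For $|u|\le R$, regularity gives $C^{-1}\rho(\phi^tx)\le\rho(\Psi_x(t,u))\le C\rho(\phi^tx)$, and $|\det D\Psi_x|\le C$. Lemma~\ref{lem:cross} and the area formula therefore yield
\[
1\le\iint_{[-R,R]^2}\rho\circ\Psi_x\,|\det D\Psi_x|\,dt\,du
\le C\int_{-R}^R\rho(\phi^tx)\,dt\le C\,S\rho(x).
\]
The last step uses \eqref{eq:J} and $\chi\ge1/(4R)$ on $[-R,R]$. Thus $S\rho\ge2\kappa$ for a constant $\kappa\in(0,1/2]$, and we define
\[
\tilde\rho=\frac{S\rho-\kappa}{1-\kappa}.
\]
In the other direction, (P2) gives
\[
1\ge\iint_{[-r,r]^2}\rho\circ\Psi_x\,|\det D\Psi_x|\,dt\,du\ge C^{-1}\int_{-r}^r\rho(\phi^tx)\,dt.
\]
Since $x$ is arbitrary, it follows that
\begin{equation}\label{eq:upper}
\int_{-4R}^{4R}\rho(\phi^tx)\,dt\le C\qquad\text{and}\qquad S\rho\le C.
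\end{equation}

\subsection{Regularity of the remainder}
It remains to prove that
\begin{equation}\label{eq:holder}
|S\rho(y)-S\rho(x)|\le C|v|^\alpha\qquad\text{for }y=\psi^vx.
\end{equation}
Indeed, since $S\rho-\kappa\ge\kappa$, this implies $[\tilde\rho]_k\le C/\kappa=:H_1$. By \eqref{eq:upper}, we may assume that $|v|$ is smaller than any given constant.

By (P1), $\Psi_x$ is a local diffeomorphism on the strip $|u|<r$. So the stable orbit of $y=\Psi_x(0,v)$ lifts to a $C^1$ curve,
\[
\phi^\tau y=\Psi_x(t(\tau),u(\tau)),\qquad t(0)=0,\quad u(0)=v,
\]
for as long as the lift stays in the strip. By \eqref{eq:Psi} and (P1), its velocity is
\[
(\dot t,\dot u)=(D\Psi_x)^{-1}(X\circ\Psi_x)=(1,0)+O(|u|).
\]
Gronwall's inequality shows that, for small $|v|$, the lift exists for $|\tau|\le3R$ and satisfies
\begin{equation}\label{eq:match}
|u(\tau)|+|t(\tau)-\tau|+|\dot t(\tau)-1|\le C|v|.
\end{equation}
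In particular $\dot t\ge1/2$, and the range of $t$ contains $[-2R,2R]$ and is contained in $[-4R,4R]$. Writing $t=t(\tau)$ and $u=u(\tau)$, we therefore have
\begin{align*}
S\rho(y)&=\int_{-3R}^{3R}\chi(\tau)\,J(\tau,y)\,\rho(\psi^u\phi^tx)\,d\tau,\\
S\rho(x)&=\int_{-3R}^{3R}\chi(t)\,J(t,x)\,\dot t\,\rho(\phi^tx)\,d\tau.
\end{align*}
By \eqref{eq:match} and Lemma~\ref{lem:jac}, the bounded weights $\chi(\tau)J(\tau,y)$ and $\chi(t)J(t,x)\dot t$ differ by $O(|v|^\alpha)$. By \eqref{eq:match} and regularity, $\rho(\psi^u\phi^tx)=(1+O(|v|^\alpha))\rho(\phi^tx)$. Hence
\[
|S\rho(y)-S\rho(x)|\le C|v|^\alpha\int_{-4R}^{4R}\rho(\phi^tx)\,dt.
\]
Now \eqref{eq:upper} gives \eqref{eq:holder}, and the Smoothing Lemma is proved.\qed

\appendix

\section{Initial measures on unstable curves}

The technical version of the main theorem in \cite{S} allows singular initial measures. It follows from Theorem~\ref{thm:lip} by one more stable average.

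Fix $\ell,B>0$ and $0<\eta\le1$. A \emph{standard pair} $(W,\nu)$ consists of a $C^2$ arc $W$ tangent to $\cC^u_1$ and a probability measure $\nu$ on $W$. The arc has length at least $\ell$ and curvature at most $B$. The density $\varphi$ of $\nu$ with respect to arc length satisfies $|\ln\varphi|_\eta\le B$ along $W$.

\begin{cor}
Assume (A1)--(A3). Then \eqref{eq:main} holds for any two mixtures $\mu^1,\mu^2$ of standard pairs, with uniform constants $\theta<1$ and $C$ in place of $\theta$ and $C_H$.
\end{cor}

For H\"older $f$ the bound is $|f|_\gamma\theta^{\gamma n}+C\theta^n\osc f$, which gives the estimate for standard families in \cite{S}.

\begin{proof}
Constants may now depend on $\ell$, $B$ and the data of Section~\ref{sec:setting}. We pass to the flat torus as in Section~\ref{sec:fields}, lifting each arc. Let $\Lip f\le1$ and $g=f\circ\cT_n$. Add a constant so that $\int g\,dm=0$, and hence $|g|\le1$. It suffices to show that $|\int g\,d\nu|\le C\vartheta^{n/2}$ for every standard pair. The corollary then follows by averaging over the pairs and approximating $f$ as in the proof of Theorem~\ref{thm:main}.

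By cutting $W$ and conditioning $\nu$, we may assume that $W$ has length $l\in[b/2,b]$ for a small constant $b$. Let $w$ parametrize $W$ by arc length. Since $E_0\subset\cC^s_1$, the arc is uniformly transverse to $X_0$. As in (P2), the map $\Phi(u,t)=\phi_0^tw(u)$ is then uniformly bi-Lipschitz from $[0,l]\times[0,b]$ onto its image $V$. Its Jacobian
\[
J_0(t,w(u))\,\bigl|\det\bigl(w'(u),X_0(w(u))\bigr)\bigr|
\]
is bounded below, and is uniformly $\alpha$-H\"older by Lemmas~\ref{lem:C1} and~\ref{lem:jac}. So $\Phi$ sends $b^{-1}\varphi(u)\,du\,dt$ to a measure $h\,dm$ on $V$ with $\|h\|_{C^\alpha(V)}\le C$. By (H3),
\[
\int g\,d\nu=\int_V g\,h\,dm+O(\lambda^n).
\]
For $0<\ve\le1$, let $h_\ve=h\min(1,d(\cdot,\partial V)/\ve)$ on $V$ and $h_\ve=0$ elsewhere. Then $\|h-h_\ve\|_{L^1}\le C\ve$ and $\|\ve h_\ve\|_{C^\alpha(\bT^2)}\le C$. Apply Theorem~\ref{thm:lip}, with exponent $\alpha$, to the constant density and to the normalization of $1+\ve h_\ve$. This gives $|\int g\,h_\ve\,dm|\le C\vartheta^n/\ve$. Altogether,
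\[
\left|\int g\,d\nu\right|\le C(\lambda^n+\ve+\vartheta^n/\ve),
\]
and we take $\ve=\vartheta^{n/2}$.
\end{proof}

\end{document}
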